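\documentclass[aps,twocolumn,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Decoherence laws for lattice spin gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decoherence of a probe in a spin gas is known exactly for each collision history. We treat the average over histories analytically for lattice gases. In the hard-core gas and for typical couplings, the decay exponent of a coherence is of order $t^{1/5}$, $t/\ln t$ and $t$ in one, two and more dimensions. If atoms may also trade places, the averaged coherence factorizes exactly, and a one-atom quantity bounds it on both sides at all times. In two dimensions we then obtain the exact decay constant. For random non-commuting collisions in a maximally mixed environment, we prove that a recent lower bound on the coherence is tight.
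\end{abstract}

\maketitle

An environment of diffusing particles has a long memory, because the same particles return to the probe again and again. Spin gases, in which classical motion drives the interactions between quantum spins \cite{Ca05}, make this mechanism explicit. Hartmann, Calsamiglia, D\"ur and Briegel \cite{Ha05} found the exact decoherence map for any given collision history. For the lattice gas they averaged over histories by simulation, or by neglecting correlations between environment particles. Later studies of related gases also rely on simulation \cite{later}. Analytical progress has come from random circuits with a conserved charge, where rare voids slow down dephasing \cite{Mc26}. The closest result is due to Jacoby {\em et al.} \cite{Ja26}. They bound the mean squared coherence of a qubit with random couplings from below by $e^{-(\pi^3/2+o(1))t/\ln t}$ in two dimensions, and leave open whether this is tight. Their bound uses the probability that no particle reaches a target \cite{Ar85,CLL,Me14}. A coherence, however, is an average of phases, whose cancellations such a probability does not determine.

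In this letter we control these cancellations. We first find the order of the decay exponent for the hard-core gas of Ref.~\cite{Ha05} in every dimension. For a gas whose atoms can trade places, we obtain a product formula for the averaged map, two-sided bounds at all times, and the exact two-dimensional law at fixed couplings. We then settle the question of Ref.~\cite{Ja26} for a maximally mixed environment, and apply the results to entangled probes.

{\bf The model:}
Each site of $\mathbb Z^d$ independently holds an atom with probability $0<\nu<1$. The atomic spins are in a product state with population $0<q<1$ in $|1\rangle$, so $q=1/2$ for $|+\rangle$. Probe qubit $k$ couples to an atom at $x$ through $g_kv^{(k)}_x|11\rangle\langle11|$. The profiles $v^{(k)}\ge0$ vanish outside a finite set $S$.

Since populations are conserved, we may declare each atom {\em active} with probability $q$. Let $n_x$ indicate an active atom at $x$, with mean $\rho=\nu q$. The averaged map of Ref.~\cite{Ha05} multiplies $|\mathbf s\rangle\langle\mathbf s'|$ by
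\begin{equation}
C(t)=\E\,e^{-i\int_0^tV ds},\qquad V=\sum_xv_xn_x,
\end{equation}
where $v=\sum_k(s_k-s_k')g_kv^{(k)}$. We assume $v\ne0$. We write $C_t(\rho,\lambda)$ when $iv_x$ is replaced on $S$ by a complex $\lambda_x$ with $\re\lambda_x\ge0$.

Each bond $b$ carries a Poisson clock, whose rate (the hopping rate) we set to one. In the {\em blocked gas}, the model of Ref.~\cite{Ha05}, a ring exchanges the contents of the two sites if one of them is empty. In the {\em stirred gas} it always does. Denoting this operation by $P_b$, the generator is $-H$ with $H=\sum_b(1-P_b)$. It is self-adjoint with respect to the initial measure, and
\[
\cE(f)=\langle f,Hf\rangle=\tfrac12\sum_b\|(1-P_b)f\|^2 .
\]
Quantities on $\mathbb Z^d$ are limits of those on large tori. Positive constants $c,K$ do not depend on $t$ and may change from line to line. We put
\[
\tau=t/\ln t,\qquad \kappa(\rho)=4\pi\arcsin^2\!\sqrt\rho .
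\]

{\bf Decoherence in the blocked gas:}
Let $\beta(t)=t^{1/5}$, $\tau$ and $t$ for $d=1$, $d=2$ and $d\ge3$. For large $t$,
\begin{equation}\label{blocked}
|C(t)|\le e^{-c\beta(t)},\qquad
\langle\ln|C(t)|\rangle_g\ge-K\beta(t).
\end{equation}
The first bound holds for every $v\neq0$. In the second, the couplings $g_k$ are averaged with any bounded, compactly supported joint density, however narrow. By Markov's inequality, at each large $t$ we have $|C|\ge e^{-K\beta/\delta}$ for all but a fraction $\delta$ of the couplings. The proof has three steps.

(i) {\em Removing the phase.} Choose the origin so that $\Delta=v_0-v_{e_1}\ne0$, and let $b=(0,e_1)$. Let $D_x$ indicate that $x$ is empty and $x+e_1$ holds an active atom.

The rings of the bonds adjacent to $b$ cut time into intervals of lengths $\ell_j$. Put $W_j=1$ if $b$ holds an active atom and a vacancy in interval $j$, and $W_j=0$ otherwise. This property cannot change within an interval. Put $m_j=1$ if $W_j=1$, $\ell_j\ge1$ and $b$ rings exactly once in the interval, and $m_j=0$ otherwise.

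Condition on everything except the ring times of $b$ in those intervals with $m_j=1$ that end before $t$. These times are independent and uniform. Moving one of them changes the phase at rate $\pm\Delta$ and does not affect the later motion. Each therefore contributes a factor of modulus at most
\[
\gamma=\sup_{\ell\ge1}\left|\frac{\sin(\Delta\ell/2)}{\Delta\ell/2}\right|<1 .
\]
If interval $j^*$ contains $t$, then $|C|\le\gamma^{-1}\E\prod_{j\le j^*}\gamma^{m_j}$.

The length of an interval is exponentially distributed. Together with its number of rings, it is independent of the past. Hence $M_j=\prod_{i\le j}\gamma^{m_i}e^{c\ell_iW_i}$ is a positive supermartingale for small $c$, and $\E M_{j^*}\le1$. Moreover $\prod_{j\le j^*}\gamma^{m_j}\le M_{j^*}^{1/2}e^{-\frac c2\int_0^tD_0ds}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{real}
|C(t)|^2\le\gamma^{-2}\,\E\,e^{-c\int_0^tD_0\,ds}.
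\end{equation}
This holds for both gases and any initial distribution.

(ii) {\em The upper bound.} Let $w=\rho(1-\nu)$. For each large $\ell$ we construct a function $\bar D\ge0$ with
\begin{equation}\label{spread}
\bar D\le2D_0+KrH,\qquad \Pr(\bar D<w/4)\le Ke^{-c\sqrt\ell}.
\end{equation}
The first relation is an operator inequality, with $r=\ell^2$, $\ln\ell$ and $1$ for $d=1$, $d=2$ and $d\ge3$.

For $d\ge2$, a vacancy can carry an adjacent atom through any background (cf.\ the path arguments of Ref.~\cite{Qu92}). The vacancy steps $e_2,e_1,e_1,-e_2,-e_1$ translate the pair by $e_1$. The steps $e_j,e_1,-e_j,-e_1,e_j$ translate it by $e_j$, $j\neq1$. For neighbors $x,y$, a product of five $P_b$ thus maps $\{D_x=1\}$ onto $\{D_y=1\}$ and preserves the measure. With $a_x=\|D_xf\|$, it follows that $|a_x-a_y|\le\sum\|(1-P_b)f\|$, summed over these five bonds. Hence $\sum_{\langle xy\rangle}(a_x-a_y)^2\le K\cE(f)$.

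The effective resistance of the lattice between $0$ and $x$ is at most $Kr$ for $|x|\le\ell$, so $a_x^2\le2a_0^2+Kr\cE(f)$. The average $\bar D=\ell^{-1}\sum_{j=1}^\ell D_{je_2}$ of independent variables of mean $w$ then satisfies (\ref{spread}).

For $d=1$, consider the window $\{-\ell+1,\dots,\ell\}$. Define a sector by fixing the configuration outside, the number $m$ of atoms inside, and their ordered activities $\sigma_1,\dots,\sigma_m$. Let $\bar D$ be the mean of $D_0$ in the sector. Hopping within a sector is an exclusion process on a segment, whose gap is at least $c/\ell^2$ for every $m$ \cite{Qu92}. If $\bar f$ is the sector mean of $f$, then
\[
\bar D\|f\|^2\le\|D_0\bar f\|^2+\mathrm{Var}f\le2\|D_0f\|^2+3\,\mathrm{Var}f .
\]
With the gap, this gives the first part of (\ref{spread}).

Further, $\bar D=\sum_jp_j\sigma_j$, where $p_j$ is the probability that site $0$ is empty and atom $j$ is at site $1$. Except with probability $Ke^{-c\ell}$, the ratio $m/2\ell$ is close to $\nu$. Then $\sum_jp_j\ge\nu(1-\nu)/2$, and $p_j\le K/\sqrt\ell$ by Stirling's formula for the hypergeometric law. Hoeffding's inequality for the independent $\sigma_j$ gives the second part.

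By (\ref{spread}), $H+cD_0-\varepsilon\bar D\ge0$ for some $\varepsilon$ of order $1/r$. The Feynman--Kac formula then gives $\E\,e^{-\int(cD_0-\varepsilon\bar D)ds}\le1$. By stationarity, the probability that $\bar D<w/4$ during more than half of the time is at most $2\Pr(\bar D<w/4)$. Therefore
\[
\E\,e^{-c\int_0^tD_0ds}\le e^{-\varepsilon wt/8}+Ke^{-c\sqrt\ell}.
\]
Take $\ell=\lceil t^{2/5}\rceil$ for $d=1$ and $\ell=\lceil t^2\rceil$ otherwise. With (\ref{real}), this proves the first bound in (\ref{blocked}).

(iii) {\em The lower bound.} Let $P_0(t)$ be the probability that $S$ contains no active atom during $[0,t]$. Consider $C_t(\rho,\sum_kz_kv^{(k)})$, with the sum over $s_k\ne s_k'$. It is analytic and bounded by one for $\re z_k\ge0$, and it is at least $P_0$ at $z_k=1$. By subharmonicity, the mean of $\ln|C(t)|$ over independent Cauchy-distributed $g_k$ is at least $\ln P_0$. Since $\ln|C|\le0$, we get $\langle\ln|C|\rangle_g\ge K\ln P_0$. It remains to show $P_0\ge e^{-K\beta}$.

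For $d\ge3$, it suffices that $S$ starts empty and no clock on its boundary rings.

For $d=2$ we use a product trial function, as in Ref.~\cite{Ja26}. Write $\rho=\sin^2\alpha$. Let $\alpha_x$ rise logarithmically in $|x|$, from $0$ on a disc containing $S$ to $\alpha$ at $|x|=\sqrt t/\ln t$, and equal $\alpha$ beyond. The normalized function
\[
\psi=\prod_x\Big[(1-n_x)\frac{\cos\alpha_x}{\cos\alpha}+n_x\frac{\sin\alpha_x}{\sin\alpha}\Big]
\]
vanishes if $S$ holds an active atom, and $0\le\psi\le e^{o(\tau)}$. In both gases
\[
\cE(\psi)\le\sum_{\langle xy\rangle}\sin^2(\alpha_x-\alpha_y)\le\frac{4\pi\alpha^2+o(1)}{\ln t}.
\]
Jensen's inequality for the spectral measure of $\psi$ under the killed generator yields
\begin{equation}\label{void}
P_0\ge\|\psi\|_\infty^{-2}e^{-t\cE(\psi)}\ge e^{-(\kappa(\rho)+o(1))\tau}.
\end{equation}

For $d=1$, let $J_s$ be the net number of atoms that have crossed $b$. If $|J_s|\le2k$ up to time $t$, only $4k+K$ initially specified atoms can visit $S$. The motion is independent of the spins, so
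\[
P_0\ge(1-q)^{4k+K}\Pr\big(\textstyle\sup_{s\le t}|J_s|\le2k\big).
\]
The occupations and $J$ form a process that is reversible, with counting measure for $J$. Start $J$ uniformly in $[-k,k]$ and kill the process when $|J|>k$. Its survival probability $a(t)$ is a lower bound for the last probability. It is a mixture of exponentials, so $a(t)\ge a(t_0)^{t/t_0}$ for $t\ge t_0$.

The process $t_0^{-1/4}J_{t_0s}$, $0\le s\le1$, converges in law in the uniform topology \cite{PS08}. Hence $a(ck^4)\ge1/5$ for small $c$ and large $k$. We obtain $P_0\ge e^{-K(k+t/k^4)}$, and $k=\lceil t^{1/5}\rceil$ completes the proof of (\ref{blocked}).

{\bf Decoherence in the stirred gas:}
We first work on an arbitrary finite graph with $N$ sites. The bond rates and $v$ may depend piecewise continuously on time, which includes moving probes and echo sequences. At each time there are real phases $\theta_j$, independent of $\rho$, such that
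\begin{equation}\label{product}
C(t)=\prod_{j=1}^N\big(1-\rho+\rho e^{i\theta_j}\big).
\end{equation}
The product form that Ref.~\cite{Ha05} found for a single history thus survives the average.

Let $X_s$ be the path of a single atom started at $x$, and define
\[
\Phi(t)=\sum_x\Big(1-\E_x\cos\int_0^tv_{X_s}ds\Big).
\]
Then, at all times and couplings,
\begin{equation}\label{sandwich}
\rho(1-\rho)\,\Phi\le-\ln|C|\le\tfrac12\Phi\,\ln\frac1{|1-2\rho|}.
\end{equation}
An environment in $|+\rangle$ has $\rho<1/2$, so none of its coherences ever vanishes. The two bounds agree to first order in $\rho$.

To prove this we allow complex $\lambda$ and define
\[
Z_t(\mathbf z)=\sum_{n(0)}\E_{n(0)}\Big[e^{-\int_0^t\sum_x\lambda_xn_xds}\prod_xz_x^{n_x(t)}\Big].
\]
We claim that $Z_t\ne0$ when all $|z_x|<1$. This is a Lee--Yang property. Its mechanism is known for Heisenberg ferromagnets \cite{As70} and exclusion processes \cite{BBL}, and Ref.~\cite{WL12} relates such zeros to decoherence in a static bath.

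The claim holds for $Z_0=\prod_x(1+z_x)$. By Trotter's formula, the evolution is a limit of two kinds of steps. The substitution $z_x\to e^{-\lambda_x\delta t}z_x$ clearly preserves the claim. The other step replaces $Z$ by a convex combination of $Y(z,z')$ and $Y(z',z)$, where $Y$ is $Z$ as a function of the two variables of a bond.

Choose an automorphism $M$ of the disc with $z=M(u)$ and $z'=M(-u)$. Up to an even, zero-free factor, $Y(M(u),M(-u))$ is a polynomial in $u$ of degree at most two, without zeros in the disc. Thus
\[
\frac{Y(z,z')}{Y(z',z)}=\prod_{i=1,2}\frac{1-r_iu}{1+r_iu},\qquad|r_i|\le1 .
\]
Both factors have positive real part, so the ratio is not negative and no convex combination vanishes. Since $Z_t(0)=1$, Hurwitz's theorem carries the claim to the limit.

Setting all $z_x=z$, we get $Z_t=\prod_j(1+\zeta_jz)$ with $|\zeta_j|\le1$. The particle number is conserved, so $z=\rho/(1-\rho)$ gives
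\[
C_t(\rho,\lambda)=(1-\rho)^NZ_t=\prod_j(1-\rho+\rho\zeta_j).
\]
For $\lambda=iv$, the coefficient of $z^N$ comes from the full lattice and has modulus one. Then all $|\zeta_j|=1$, which is (\ref{product}). The coefficient of $z$ shows that
\[
\Psi:=\sum_j(1-\zeta_j)=\sum_x\big(1-\E_xe^{-\int_0^t\lambda_{X_s}ds}\big).
\]
With $T_j=\sin^2(\theta_j/2)$ and $y=4\rho(1-\rho)$, we have $\Phi=2\sum_jT_j$ and $|C|^2=\prod_j(1-yT_j)$. Now (\ref{sandwich}) follows from $yT\le-\ln(1-yT)\le-T\ln(1-y)$.

We return to static probes on $\mathbb Z^d$. Let $R(t)=\sum_x\Pr_x(X\text{ visits }S\text{ by time }t)$. This function is subadditive, and $|\Psi|\le2R$. For $d\le2$, recurrence and (\ref{real}) for one atom show that $\E_xe^{-i\int_0^uv_{X_s}ds}\to0$ as $u\to\infty$, for $x\in S$. Walks that first reach $S$ after time $t-u$ contribute at most $R(u)$ to $R(t)$. The Markov property at the first visit therefore gives $\Phi\sim R$. By the same argument $R$ is asymptotically independent of $S$, and for one site it is the mean range of the walk \cite{DE51}. Hence
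\begin{equation}\label{range}
\Phi\sim4\sqrt{t/\pi}\ \ (d=1),\qquad\Phi\sim4\pi\tau\ \ (d=2).
\end{equation}
For $\rho\ne1/2$, comparison with (\ref{blocked}) shows that blocking changes the power of $t$ in one dimension, from $1/2$ to $1/5$.

{\bf The decay constant in two dimensions:}
For the stirred gas with $d=2$, $\rho<1/2$ and any fixed $v$ with $\sum_xv_x\ne0$,
\begin{equation}\label{exact}
\lim_{t\to\infty}\frac{\ln t}{t}\ln|C(t)|=-4\pi\arcsin^2\!\sqrt\rho .
\end{equation}
This is the constant of the target problem \cite{CLL,Me14,Ja26}. We transfer it from real to imaginary $\lambda$ in four steps.

(i) {\em Uniform bounds.} Put $u_j=\rho(\zeta_j-1)$, with $\rho$ now complex. Then $\sum_ju_j=-\rho\Psi$ and $\sum_j|u_j|^2\le2|\rho|^2\re\Psi$. For all $u$ we have $|1+u|\le e^{\re u+|u|^2/2}$. For $\rho$ in a compact subset of $\re\rho<1/2$ we also have $|\ln(1+u_j)-u_j|\le K|u_j|^2$. Thus
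\begin{equation}\label{apriori}
|C_t|\le e^{KR(t)},\qquad|\ln C_t|\le KR(t),
\end{equation}
on compact subsets of the $\rho$ plane and of that half-plane, respectively. Here $K$ is independent of $\lambda$ and of the size of the torus, and $\ln C_t=0$ at $\rho=0$.

We also need
\begin{equation}\label{time}
|\ln C_{t+u}-\ln C_t|\le KR(u)\qquad(|\rho|\le\tfrac14).
\end{equation}
Follow the content of site $x$ from time $t$ to $t+u$, and let $w_x=e^{-\int\lambda\,ds}$ along its path. Then
\[
C_{t+u}=(1-\rho)^N\,\E Z_t(zw_1,\dots,zw_N),
\]
and $w_x=1$ except for the $\mathcal R$ paths that visit $S$. As a function of one variable, $Z_t\propto1+\xi z_x$ with $|\xi|\le1$. For $|\rho|\le1/3$ we have $|z|\le1/2$, so each $w_x$ changes $|Z_t|$ by a factor of at most $3$. Hence
\[
|C_{t+u}/C_t|\le\E\,3^{\mathcal R}=\lim_{\lambda\to+\infty}C_u(-2,\lambda)\le e^{KR(u)}.
\]
The Borel--Carath\'eodory inequality gives (\ref{time}). By Vitali's theorem, (\ref{apriori}) and (\ref{time}) pass to $\mathbb Z^2$.

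(ii) {\em Damped couplings.} The occupation fraction $t^{-1}\int_0^tn_xds$ obeys a large deviation principle with speed $\tau$. In our units its rate at the value $y$ is $4\pi(\arcsin\sqrt y-\arcsin\sqrt\rho)^2$ \cite{CLL}. For real $\lambda_x>0$, fractions above any $\delta>0$ contribute at most $e^{-c\delta t}$ to $C_t$. Together with $C_t\ge P_0$ and (\ref{void}), this gives
\begin{equation}\label{inside}
-\tau^{-1}\ln C_t(\rho,\lambda)\to\kappa(\rho).
\end{equation}
By (\ref{apriori}) and Vitali's theorem, (\ref{inside}) holds locally uniformly for $\re\rho<1/2$ and $\re\lambda_x>0$. The physical point $\lambda=iv$ lies on the boundary of this domain.

(iii) {\em Crossing the boundary.} Set $\lambda_x=iv_x+\epsilon$ on $S$, and $N_S=\sum_{x\in S}n_x$. Fix a large $A$, and let $m=\lceil A\tau\rceil$ and $\omega=m/t$. Let $\tilde C(\rho,\epsilon)$ be the average of $C_s$ over a Gamma-distributed time $s$ with shape $m$ and mean $t$. For $0\le\rho\le1$,
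\[
\tilde C=\big\langle1,[\omega(\omega+H+iV+\epsilon N_S)^{-1}]^m1\big\rangle .
\]

We bound this resolvent with a multiplier, as in hypocoercivity \cite{Vi09}. Only bonds touching $S$ contribute to $\mathrm{Im}\langle Vf,Hf\rangle$, so its modulus is at most $K\|Vf\|\cE(f)^{1/2}$. For small $\delta$, therefore,
\begin{align*}
\re\langle(1+i\delta V)f,(H+iV)f\rangle&\ge\tfrac12\big(\cE(f)+\delta\|Vf\|^2\big)\\
&\ge c\langle f,N_Sf\rangle .
\end{align*}
For the last step, keep only the bonds of a box containing $S$. A null vector of the finite matrix $H+V^2$ is constant on each particle-number sector of the box. Since $\sum_xv_x\ne0$, $V$ has nonzero mean in every sector but the empty one. So $N_S$ vanishes on the kernel, and $N_S\le K(H+V^2)$ independently of $\rho$.

For complex $|\epsilon|\le\epsilon_0$, with $\epsilon_0$ small, the term $\epsilon N_S$ is absorbed by this bound. We get
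\[
\|(\omega+H+iV+\epsilon N_S)f\|\ge\tfrac12\omega\|f\|,
\]
and likewise for the adjoint. Hence for $0\le\rho\le1$, $\tilde C$ extends analytically to $|\epsilon|\le\epsilon_0$, with $|\tilde C|\le2^m$.

Next we compare $\tilde C$ with $C_t$ for $\re\epsilon\ge0$. We have $R(u)\le K(\sqrt t+u/\ln t)$, and $\E\,e^{\pm a(s-t)}\le e^{a^2t^2/m}$ for $0\le a\le\omega/2$. So $\E\,e^{KR(|s-t|)}\le e^{(K/A+o(1))\tau}$, with constants $K$ independent of $A$. Then (\ref{apriori}) gives $|\tilde C|\le e^{K\tau}$ for $|\rho|\le4$, and (\ref{time}) gives
\begin{equation}\label{compare}
|\tilde C|\le|C_t|\,e^{(K/A+o(1))\tau}\qquad(|\rho|\le\tfrac14).
\end{equation}

Let $L(\rho,\epsilon)$ be the polynomial of degree at most $m$ in $\rho$ that equals $\tilde C$ at $\rho=0,1/m,\dots,1$. For $|\rho|\le1/4$, the moduli of the Lagrange basis polynomials sum to at most $(5m/2)^m/m!\le7^m$. Thus $L$ is analytic in $|\epsilon|\le\epsilon_0$, with $|L|\le14^m$. For $\re\epsilon\ge0$, Hermite's remainder formula with the contour $|\rho|=4$ gives $|L-\tilde C|\le2^{-m}e^{K\tau}$. For large $A$ this is less than $|C_t|$, by (\ref{apriori}). So $L$ also satisfies (\ref{compare}).

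(iv) {\em Identifying the limit.} By (\ref{apriori}), the functions $-\tau^{-1}\ln C_t(\cdot,iv)$ form a normal family. Let $\kappa_*$ be the limit along a sequence of times. Along this sequence put $\Lambda(\rho)=\limsup\tau^{-1}\ln|L(\rho,0)|$, for $|\rho|=1/4$. From (\ref{compare}), $\Lambda\le-\re\kappa_*+K/A$.

The function $\tau^{-1}\ln|L(\rho,\epsilon)|$ is subharmonic in $\epsilon$ and at most $3A$. On a segment $[\delta,\epsilon_0]$ it is at most $-\re\kappa+K/A+o(1)$, by (\ref{inside}) and (\ref{compare}). In the disc slit along this segment, the harmonic measure of the slit seen from $0$ tends to one as $\delta\to0$. Hence also $\Lambda\le-\re\kappa+K/A$.

Finally $L(0,0)=1$, so the mean of $\ln|L(\rho,0)|$ over the circle $|\rho|=1/4$ is nonnegative. By Fatou's lemma, so is the mean of $\Lambda$. Letting $A\to\infty$, the mean of $\max(\re\kappa,\re\kappa_*)$ is at most zero. Both functions have mean zero, because $\kappa(0)=\kappa_*(0)=0$. They therefore coincide on the circle, and $\kappa_*=\kappa$ on the half-plane. This proves (\ref{exact}).

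{\bf Decoherence with non-commuting collisions:}
We now take the model of Ref.~\cite{Ja26}. Every site of $\mathbb Z^2$ holds a spin. At rate $2$, each bond undergoes a Haar-random unitary that conserves the number of spins in $|1\rangle$. At a rate $\Gamma>0$, a probe qubit and the spin at the origin undergo $e^{i\varphi\sigma_z\otimes\sigma_z/2}$, with $\varphi$ uniform in $[0,2\pi)$. Let $\mathcal C(t)$ be the coherence factor for one history. For a maximally mixed environment,
\begin{equation}\label{circuit}
\lim_{t\to\infty}\frac{\ln t}{t}\ln\E|\mathcal C(t)|^2=-\frac{\pi^3}{2}.
\end{equation}
The lower bound is the main result of Ref.~\cite{Ja26}. We prove the upper bound, uniformly on tori of side at least $t$, with $N$ sites.

(i) {\em Reduction to an energy bound.} We have $\mathcal C=2^{-N}\mathrm{tr}\,O$, where the unitary $O$ starts at the identity. A collision $U$ maps $O$ to $UOU^\dagger$. A probe interaction multiplies $O$ on both sides by $e^{i\varphi\sigma_z/2}$ at the origin. For bit strings $a^1,\dots,a^4$, define the positive matrix of unit trace
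\[
\varrho_s(a^1a^2;a^3a^4)=2^{-N}\,\E\,O_{a^1a^2}\overline{O_{a^3a^4}} .
\]
It obeys $\dot\varrho=-\mathcal H\varrho$, with
\[
\mathcal H=2\sum_b(1-\Pi_b)+\Gamma(1-\Pi_0).
\]
The group averages $\Pi_b$ and $\Pi_0$ are orthogonal projectors for the Hilbert--Schmidt norm. Hence $\E|\mathcal C(t)|^2=\langle\varrho_0,\varrho_t\rangle=\|\varrho_{t/2}\|^2$.

Put $f=\varrho_s/\|\varrho_s\|$ and $\cE=\langle f,\mathcal Hf\rangle$, so that $\partial_s\ln\|\varrho_s\|^2=-2\cE$. We may assume $\|\varrho_s\|^2\ge e^{-\pi^3\tau}$ for all $s\le t/2$, since otherwise the bound already holds. It suffices to show $\liminf\cE\ln t\ge\pi^3/2$ along any sequence with $t\to\infty$, $s\le t/2$ and $\cE\to0$.

(ii) {\em Local structure.} This step adapts the one-block argument of Ref.~\cite{GPV}. Regard $|f|^2$ as a probability distribution that assigns a letter $a^1a^2a^3a^4$ to each site. Invariance under single-site phases holds initially and is preserved. It forces $p:=a^1-a^2=a^3-a^4$ at every site. The possible letters are $0000$, $1111$, the {\em split} letters $1100$, $0011$, and the {\em off-diagonal} letters $1010$, $0101$.

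Consider any weak limit of translates of $|f|^2$, or of averages of translates. The swap is an allowed collision and $\|(1-\Pi_b)f\|\to0$, so the limit is exchangeable. By de Finetti's theorem it is a mixture of product measures, with one-site laws $\mu$.

The controlled phase is also allowed. It multiplies a neighboring pair of a split and an off-diagonal letter by a nontrivial phase, so such pairs are absent from the range of $\Pi_b$. Almost every $\mu$ therefore gives zero weight to one of these two classes.

When each of the four strings has exactly one $1$ on the bond, the $U(2)$ invariants are spanned by $\delta_{a^1a^2}\delta_{a^3a^4}$ and $\delta_{a^1a^3}\delta_{a^2a^4}$. Thus, as vectors over the remaining sites and up to an error of norm $K\sqrt\cE$,
\begin{equation}\label{relation}
f_{1111,0000}=f_{1100,0011}+f_{1010,0101}.
\end{equation}
Restrict (\ref{relation}) to any pattern on finitely many other sites that contains a split letter. The last term disappears in the limit. Taking squared norms, we find that $(\mu_{1111}\mu_{0000}-\mu_{1100}\mu_{0011})\,\mu(\text{split})$ integrates to zero against every polynomial in $\mu$.

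So almost every $\mu$ is of one of two types. In type I, $a^1=a^2$ and $a^3=a^4$ are independent bits, with means $m_1$ and $m_3$. In type II, $\mu(\text{split})=0$. Since $\Pi_0$ annihilates split letters, only type II occurs around the origin.

(iii) {\em Structure far from the probe.} Average the translates over a square $B$ of side $\sqrt t$ centered at the origin. We show that in the limit, $\mu$ is of type I with $m_1=m_3=1/2$.

From $\varrho^2\le\varrho$ and the unitarity of $O$, any value of the string $a^1$ has probability at most $2^{-N}\|\varrho\|^{-2}=2^{-N}e^{o(t)}$. For fair coins, a fixed deviation of the averages of $a^1_x$ and $a^1_xa^1_{x+e_1}$ over $B$ from $1/2$ and $1/4$ has probability at most $e^{-ct}$. Hence $a^1$ has mean $1/2$ under almost every $\mu$. The same holds for the other three strings.

Next, $\varrho$ is block diagonal in the string $p$, with positive blocks $\varrho_p$. The probabilities $\pi(p)=\|\varrho_p\|^2/\|\varrho\|^2$ satisfy
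\[
\sum_p\sqrt{\pi(p)}\le\sum_p\frac{\mathrm{tr}\,\varrho_p}{\|\varrho\|}=\frac1{\|\varrho\|}.
\]
The Shannon entropy of $\pi$ is at most $2\ln\sum_p\sqrt{\pi(p)}$, which is $o(t)$.

On the other hand, this entropy is at least the sum, over disjoint bonds, of the entropy of a bond given all other sites. The law $\pi$ is invariant under each bond swap up to $o(1)$ in total variation. Each term is therefore at least $\ln2\,\Pr(p_x\ne p_y)-o(1)$. So the average of $\Pr(p_x\ne p_{x+e_1})$ over $B$ tends to zero, and $p$ is constant under almost every $\mu$. Its mean is zero, so off-diagonal letters are absent. Then the last term of (\ref{relation}) disappears for every pattern, and $\mu$ is of type I as claimed.

(iv) {\em The cost of connecting the two.} Let $\bar m$ be the mean of $\xi=(a^1+a^3)/2$ under $\mu$. For small $\delta$ choose a smooth $\phi$, supported in $[\delta,1-\delta]$, with
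\[
\phi'(\bar m)^2\le\frac1{4\bar m(1-\bar m)}
\]
and with $\phi(1/2)\to\pi/4$ as $\delta\to0$. Choose a smooth $\chi$ that vanishes near $0$ and equals one on $[\delta/2,1]$. Set $F(\mu)=\phi(\bar m)\chi(\mu(\text{split}))$.

Near type II we have $F=0$. In type I, $\mu(\text{split})\ge2\bar m(1-\bar m)$, so $F=\phi(\bar m)$ nearby. There also $\mathrm{Var}\,\xi\le\bar m(1-\bar m)/2$.

Let $h_x$ be the expectation under $|f|^2$ of $F$, evaluated on the empirical law of the $k$ sites $x+2je_1$, $1\le j\le k$. To pass from $x$ to a neighbor, we shift these sites one at a time. A shift across a bond $b$ changes $F$ by a function $G$ with $|G|\le K/k$.

Under a product measure, the mean of $k^2G^2$ converges as $k\to\infty$, uniformly in $\mu$. The limit is $0$ in type II, and $2\phi'^2\,\mathrm{Var}\,\xi\le1/4$ in type I. Fix $k$ large. By (ii), $k\|Gf\|\le\frac12+\delta$ for large $t$, uniformly in $x$.

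Since $G$ is odd under the swap of $b$, we have $\Pi_bG\Pi_b=0$. With $r_b=(1-\Pi_b)f$, and for large $t$,
\[
|\langle f,Gf\rangle|=|2\re\langle r_b,Gf\rangle-\langle r_b,Gr_b\rangle|\le\frac{1+3\delta}k\|r_b\| .
\]
Adding the $k$ shifts, applying the Cauchy--Schwarz inequality and summing over bonds gives
\[
\sum_{\langle xy\rangle}(h_x-h_y)^2\le(1+3\delta)^2\,\cE/2 .
\]
The lattice Green function is $-\frac1{2\pi}\ln(1+|x|)+O(1)$, up to an additive constant. For the mean $\bar h$ of $h$ over $B$, this implies
\[
(\bar h-h_0)^2\le\frac{\ln t+K}{4\pi}\sum_{\langle xy\rangle}(h_x-h_y)^2 .
\]
By (ii), $h_0\to0$. By (iii), $\liminf\bar h\ge\phi(1/2)-\delta$ if $k$ is large. Letting $\delta\to0$, we obtain $\liminf\cE\ln t\ge8\pi(\pi/4)^2=\pi^3/2$. This proves (\ref{circuit}).

{\bf Decoherence of entangled states:}
We return to the stirred gas in two dimensions, with $\rho<1/2$ and $N_A$ probe qubits. Let the couplings be positive and the functions $g_kv^{(k)}$ nonzero and distinct.

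For a GHZ state, every bipartition has negativity $|C|/2$, with $v=\sum_kg_kv^{(k)}$. For a W state, the only negative eigenvalue of the partial transpose comes from the block that couples $|0\dots0\rangle$ to states with one excitation on each side. The negativity is $N_A^{-1}(\sum|C_{kl}|^2)^{1/2}$, summed over pairs separated by the partition, where $C_{kl}$ has $v=g_kv^{(k)}-g_lv^{(l)}$. We draw four conclusions.

(i) By (\ref{sandwich}), both states stay entangled across every bipartition at all times. Ref.~\cite{Ha05} derived this under the assumption of independent environments.

(ii) By (\ref{exact}), the GHZ negativity is $e^{-(\kappa(\rho)+o(1))t/\ln t}$ for every fixed $N_A$. Independent environments would make the exponent $N_A$ times larger.

(iii) Correlated collisions favor $|01\rangle+|10\rangle$ over $|00\rangle+|11\rangle$ at moderate times \cite{Ha05}, but little of this advantage can last. At $\nu=1/4$ and $q=1/2$, Eqs.~(\ref{sandwich})--(\ref{exact}) place the ratio of their decay exponents between $0.83$ and $1.11$ at late times, at any fixed separation.

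(iv) On a finite lattice, (\ref{sandwich}) shows that a coherence returns close to unit modulus precisely when the one-atom quantity $\Phi$ becomes small. These times do not depend on the filling, in line with the Gaussian estimate of Ref.~\cite{Ha05}.

{\bf Summary:}
We have bounded the history-averaged decoherence map of lattice spin gases from both sides, without neglecting correlations in the environment. For the blocked gas the orders of the bounds match in every dimension, but the lower bound holds on average over the couplings and the constants are not determined. For the stirred gas the bounds hold at all times and couplings. Its two-dimensional constant is exact when $\sum_xv_x\ne0$, and is bracketed by (\ref{sandwich}) otherwise. For non-commuting collisions the constant is $\pi^3/2$ when the environment is maximally mixed, and pure initial environments remain open. The limits (\ref{exact}) and (\ref{circuit}) come without a rate of convergence, so at moderate times (\ref{sandwich}) is the more useful statement.

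\end{document}
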